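\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\Divo}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Weak solutions for Maxwell-alpha and Euler-alpha]{Global weak solutions for Maxwell-alpha and Euler-alpha equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the initial-boundary value problems for the corotational Maxwell-alpha and the Euler-alpha equations in 2D and 3D have global weak solutions for all data of finite energy. The domain may be any bounded open set, and unbounded domains are allowed too. The energy inequality holds up to an arbitrarily small prescribed function of time. In the Maxwell case there is a weak solution whose energy never exceeds its initial value. For a dense set of data there are infinitely many weak solutions which satisfy the exact energy inequality, so dissipative solutions are not unique.
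\end{abstract}

\maketitle

\section{Introduction}

Lagrangian averaged (alpha) models of fluid motion are used in the theory of turbulence and are closely connected with fluids of second grade. This paper concerns the corotational Maxwell-alpha problem
\begin{gather}
\partial_t v+\sum_{i=1}^n u_i\partial_i v+\sum_{i=1}^n v_i\nabla u_i+\nabla p=\Divo\sigma,\qquad v=u-\alpha^2\Delta u,\label{eq1}\\
\sigma+\lambda\Big(\partial_t\sigma+\sum_{i=1}^n u_i\partial_i\sigma+\sigma W-W\sigma\Big)=2\eta\E,\label{eq2}\\
\divo u=0,\qquad u|_{\partial\Omega}=0,\label{eq3}\\
u|_{t=0}=a,\qquad \sigma|_{t=0}=\sigma_0,\label{eq4}
\end{gather}
in an open set $\Omega\subset\R^n$, $n=2,3$. The unknowns are the velocity $u$, the pressure $p$ and the symmetric stress tensor $\sigma$. The tensors $\E=\E(u)$ and $W=W(u)$ are the symmetric and the skew parts of $\nabla u=(\partial_ju_i)$, and $\alpha,\lambda,\eta$ are positive constants. The choice $\eta=0$, $\sigma\equiv0$ gives the Euler-alpha problem \cite{HMR}, which we treat simultaneously.

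The Euler-alpha equations are locally well-posed for smooth data \cite{MRS}. In 2D they are globally solvable when $\operatorname{curl}v$ is initially in a Lebesgue space, see \cite{BI} and the references there. The energy, however, controls only $u$ in $H^1$ and $\sigma$ in $L_2$, while the equations are quadratic in $(\nabla u,\sigma)$. For this reason Vorotnikov \cite{V} turned to dissipative solutions in the sense of Lions \cite{L}. He proved that they exist for all data of finite energy in bounded domains with the cone property, and that they agree with strong solutions. Such solutions are defined by a family of inequalities and are not required to satisfy the equations. Later results for related models concern dissipative \cite{ZZP,PZ} or energy-variational \cite{ALR} solutions.

Beekie and Novack \cite{BN} constructed non-conservative weak solutions of the Euler-alpha equations on the torus by convex integration; their solutions connect two given smooth ones. To our knowledge, global weak solvability for arbitrary data of finite energy was not known for either of our two problems, in either dimension. For the Euler equations on the torus it is due to Wiedemann \cite{W}. The energy inequality for those equations was obtained for dense data in \cite{SW}, and very recently for all data by Demmel and Wiedemann \cite{DW}; they leave domains with boundary open.

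We show that \eqref{eq1}--\eqref{eq4} has global weak solutions for all data of finite energy. The energy inequality holds up to any prescribed nondecreasing function $\omega(t)$ which is positive for $t>0$. Letting $\omega\to0$, we recover the existence theorem of \cite{V} and extend it to unbounded domains. We also find wild dissipative solutions. These two points answer questions raised in \cite[Remarks 3.2 and 3.5]{V}. We do not prove that the \emph{exact} energy inequality can be achieved for \emph{all} data; see Remark \ref{open}.

The main obstacle is the term $u\cdot\nabla\nabla u$. Because of it, an average of two approximate solutions, or the sum of a rough approximate solution and a smooth wave, has an error which the energy does not control. So the constructions of \cite{W,SW,DW} do not carry over, and we proceed in two stages.

First we add to the stress a small quadratic damping, whose $L_1$ norm is controlled by the energy at each time. It prevents concentrations of $\nabla u$. Oscillations are then excluded by following their defect along trajectories, an idea of Lions and Masmoudi \cite{LM}. Nonlinear dissipation of a similar kind gives solutions in the energy space for fluids of third grade \cite{P}. Our damping is built from the Haar system so that it takes values in the Hardy space.

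Then we remove the added stress by convex integration in the spirit of De Lellis and Sz\'ekelyhidi \cite{DS}. As in \cite{BN}, the building blocks are intermittent \cite{BV} and are carried by the flow. The velocity is never smoothed. Instead, its Lagrangian flow is composed with compactly supported volume-preserving diffeomorphisms; perturbations of this type have been used for smooth fields in ideal magnetohydrodynamics \cite{EPP,GS}. They act only in the interior, so no regularity of $\partial\Omega$ is needed.

Section 2 contains the definitions and the main result (Theorem \ref{main}). In Section 3 the stress is expressed through the velocity. Sections 4 and 5 carry out the two stages, and Section 6 completes the proof. The link with dissipative solutions is established in the appendix.

\section{Notation, definitions and the main result}

Throughout, $\Omega$ is either $\R^n$ or an open set whose complement has positive $H^1$-capacity. In particular, every bounded open set is admitted.

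We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L_2$, and $\|\cdot\|_j$ for the norm of $H^j$. Let $\mathcal V$ consist of the smooth divergence-free fields with compact support in $\Omega$. Its closure $V$ in $H^1$ carries the scalar product
$$(u,v)_V=(u,v)+\alpha^2(\nabla u,\nabla v).$$
If $\Omega$ has the cone property, we put $V_3=V\cap H^3$, as in \cite{V}. Otherwise $V_3$ is the closure of $\mathcal V$ in $H^3$, and stress test functions in $H^2$ are understood to lie in $H^2_0$. In both cases, for $\varphi\in V_3$ the gradient $\nabla\varphi$ is bounded and vanishes at infinity, and $\nabla^2\varphi\in L_3$. For a test function $\Phi\in H^2$ we have $\Phi\in L_\infty$ and $\nabla\Phi\in L_3$.

Stress tensors are symmetric, $(\Divo S)_i=\sum_j\partial_jS_{ij}$, and $C_w$ refers to weak continuity. Set
$$\mu=\eta/\lambda,\qquad \Delta_\alpha=I-\alpha^2\Delta,\qquad D_t=\partial_t+u\cdot\nabla,\qquad [A,B]=AB-BA,$$
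and $Q(A)=A^TA-AA^T$. The matrix $Q(A)$ is symmetric, and
\begin{equation}\label{QA} Q(A):A=0.\end{equation}
Testing the nonlinear terms of \eqref{eq1} with $\varphi\in V_3$ and integrating by parts gives
$$b(u;\varphi)=-(u,u\cdot\nabla\varphi)-\alpha^2(\nabla u,u\cdot\nabla\nabla\varphi)+\alpha^2(Q(\nabla u),\nabla\varphi).$$
This is a continuous quadratic form of $u\in V$.

\begin{defn}
A pair $u\in C_w([0,\infty);V)$, $\sigma\in C_w([0,\infty);L_2)$ is a \emph{weak solution} of \eqref{eq1}--\eqref{eq4} if \eqref{eq4} holds and, for all $\varphi\in V_3$ and $\Phi\in H^2$,
\begin{gather}
\frac d{dt}(u,\varphi)_V+b(u;\varphi)+(\sigma,\nabla\varphi)=0,\label{w1}\\
\frac d{dt}(\sigma,\Phi)-(\sigma,u\cdot\nabla\Phi)+\big([\sigma,W]+\sigma/\lambda-2\mu\E,\Phi\big)=0\label{w2}
\end{gather}
in the sense of distributions in $t$.
\end{defn}

The energy, and the energy together with its dissipated part, are
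$$E(t)=\|u(t)\|_V^2+\frac1{2\mu}\|\sigma(t)\|^2,\qquad e(t)=E(t)+\frac1\eta\int_0^t\|\sigma\|^2\,ds.$$
For strong solutions $e$ is constant. In the Euler-alpha case all terms with stress tensors are omitted, here and below, and the common factor $\mu$ is cancelled from \eqref{ds}.

Next we recall the notion used in \cite{V}. For $\zeta\in C^1([0,\infty);V_3)$ and $\theta\in C^1([0,\infty);H^2)$ put
\begin{align*}
E_1&=-\partial_t\Delta_\alpha\zeta-\zeta\cdot\nabla\Delta_\alpha\zeta-\sum_i(\Delta_\alpha\zeta)_i\nabla\zeta_i+\Divo\theta,\\
E_2&=-\theta/\lambda-\partial_t\theta-\zeta\cdot\nabla\theta-[\theta,W(\zeta)]+2\mu\E(\zeta),\\
\Gamma&=\gamma\max\{1,\alpha^{-2}\}\Big(\|\Delta_\alpha\zeta\|_1+\|\zeta\|_1+\alpha^2\|\zeta\|_3+\frac{1+\mu}\mu\|\theta\|_2\Big),
\end{align*}
where $\gamma$ is a sufficiently large constant depending only on $\Omega$.

\begin{defn}
A pair $u\in C_w([0,\infty);V)$, $\sigma\in C_w([0,\infty);L_2)$ is a \emph{dissipative solution} if, for all such $\zeta,\theta$ and all $t\ge0$,
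\begin{multline}\label{ds}
2\mu\|u(t)-\zeta(t)\|_V^2+\|\sigma(t)-\theta(t)\|^2\\
\le\exp\Big(\int_0^t\Gamma\Big)\Big\{2\mu\|a-\zeta(0)\|_V^2+\|\sigma_0-\theta(0)\|^2+2\int_0^t\exp\Big(-\int_0^s\Gamma\Big)G(s)\,ds\Big\},
\end{multline}
where $G=2\mu(E_1,u-\zeta)+(E_2,\sigma-\theta)$.
\end{defn}

Inserting a strong solution as $(\zeta,\theta)$ shows that it coincides with every dissipative solution with the same data. Our main result is the following.

\begin{theorem}\label{main}
Let $a\in V$ and $\sigma_0\in L_2$.

a) Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing and positive for $t>0$. Then \eqref{eq1}--\eqref{eq4} has a continuum of weak solutions such that $u\in C([0,\infty);H^1_\loc(\Omega))$, $\sigma\in C([0,\infty);L_2)$ and
\begin{equation}\label{en} e(t)\le e(0)+\omega(t)\qquad\text{for all }t\ge0.\end{equation}
No two of them coincide on any interval $[0,T]$, $T>0$.

b) If $\eta>0$ and $0\le\vartheta<1$, there is a weak solution with
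$$E(t)+\frac\vartheta\eta\int_0^t\|\sigma\|^2\,ds\le E(0)\qquad\text{for all }t\ge0.$$

c) For a dense set of data in $V\times L_2$, and for each $T>0$, there is a continuum of weak solutions, pairwise different on $[0,T]$, with $e(t)\le e(0)$ for all $t\ge0$.

d) Every weak solution satisfying \eqref{en}, with $\omega\ge0$ nondecreasing, obeys \eqref{ds} with $2\mu\omega(t)$ added inside the braces. Thus the solutions in c) are dissipative. For all data there is a dissipative solution which is a weak limit of weak solutions with the same data.

Assertions a), c) and d) hold for the Euler-alpha problem as well.
\end{theorem}

\section{The stress as a function of the velocity}

In Sections 3--5 time runs over $[0,1]$, and functions on $\Omega$ are extended by zero. We write $A=\nabla u$. We use two facts from the DiPerna--Lions theory \cite{DL,AC}.

\emph{Flows.} Each $u\in L_\infty(0,1;V)$ has a unique flow $X_t$ of measure-preserving, almost everywhere invertible maps of $\R^n$. If $u_k\to u$ in $L_{1,\loc}$ and $u_k$ is bounded in $L_\infty(0,1;V)$, then $\sup_t|X^k_t-X_t|\to0$ locally in measure. Hence the unitary operators $f\mapsto f\circ X^k_t$ on $L_2$, and their inverses, converge strongly and uniformly in $t$.

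\emph{Commutators.} Let $J_\ell$ be the convolution with a standard even mollifier of radius $\ell$. If $\nabla u\in L_{p,\loc}$ and $f\in L_{q,\loc}$, where $p,q<\infty$ and $1/r=1/p+1/q\le1$, then
\begin{equation}\label{comm} J_\ell(u\cdot\nabla f)-u\cdot\nabla J_\ell f\to0\quad\text{in }L_{r,\loc}.\end{equation}

\begin{lemma}\label{stay}
For almost every $y\in\Omega$ the curve $X_t(y)$, $0\le t\le1$, lies in a compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Let $\psi_0\in H^1_0(\Omega)$ be positive in $\Omega$, and put $\psi=\psi_0+\int_0^1|u|\,dt\in H_0^1(\Omega)$. Take $\chi_m\in C_c^\infty(\Omega)$ with $\|\chi_m-\min\{1,m\psi\}\|_1\le1/m$. We have
$$\psi\,|\nabla\min\{1,m\psi\}|\le|\nabla\psi|\,1_{\{0<\psi<1/m\}}.$$
Therefore $\int_0^1|u\cdot\nabla\chi_m|\,dt\le\psi|\nabla\chi_m|\to0$ in $L_{1,\loc}(\R^n)$. Along a subsequence, for almost every $y\in\Omega$, we get that $\chi_m(y)\to1$ and that the total variation of $t\mapsto\chi_m(X_t(y))$ tends to zero. So the curve lies in $\supp\chi_m$ for some $m$.
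\end{proof}

The same holds backwards in time, so $\Omega$ is invariant under the flow. Write $\hat f(t,y)=f(t,X_t(y))$. We define $\sigma=\sigma[u]$ by the linear ordinary differential equation
\begin{equation}\label{ode}
\partial_t\hat\sigma+\hat\sigma/\lambda+[\hat\sigma,\hat W]=2\mu\hat\E,\qquad\hat\sigma(0)=\sigma_0.
\end{equation}
Since $[\hat\sigma,\hat W]:\hat\sigma=0$, we have
$$\sigma^*:=\sup_t|\hat\sigma|\le|\sigma_0|+2\mu\int_0^1|\hat A|\,dt\in L_2.$$
Hence $\sigma\in C([0,1];L_2)$. Equation \eqref{w2} follows by differentiating $\int\hat\sigma:\hat\Phi\,dy$; by density $\Phi$ may be taken smooth inside $\Omega$, and Lemma \ref{stay} applies. Multiplying \eqref{ode} by $\hat\sigma$, we find that the function $e$ of the pair $(u,\sigma[u])$ is
\begin{equation}\label{eform}
e(t)=\|u(t)\|_V^2+\frac1{2\mu}\|\sigma_0\|^2+2\int_0^t(\sigma,A)\,ds.
\end{equation}

For a constant symmetric matrix $P$ put
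$$L_P(A)=A+A^T-\tfrac12[P,A-A^T].$$

\begin{lemma}\label{stab}
Let $u_k$ be bounded in $L_\infty(0,1;V)$ and converge to $u$ in $L_{1,\loc}$. Put $\sigma_k=\sigma[u_k]$, $\hat\sigma_k=\sigma_k\circ X^k$ and $\hat A_k=A_k\circ X^k$.

a) One has
\begin{equation}\label{S1}
|\hat\sigma_k-\hat\sigma|(t)\le2(\mu+\sigma^*)\int_0^t|\hat A_k-\hat A|\,ds.
\end{equation}
If $A_k\to A$ in $L_{1,\loc}((0,1)\times\Omega)$, then $\sigma_k(t)\wto\sigma(t)$ in $L_2$ for each $t$.

b) Let $A_k=A_k'+A_k''$, where $A_k'\to A$ in $L_2((0,1)\times\R^n)$ and $A''_k\to0$ in $L_1((0,1)\times\R^n)$. Then, for every $P$,
$$\limsup_k\ \sup_t\|\sigma_k-\sigma\|\le\mu\limsup_k\int_0^1\|L_P(A_k'')\|\,dt.$$
\end{lemma}

\begin{proof}
a) Subtract the two equations \eqref{ode} and note that $[\hat\sigma_k-\hat\sigma,\hat W_k]$ is orthogonal to $\hat\sigma_k-\hat\sigma$. This gives \eqref{S1}. Under the additional assumption, the right-hand side of \eqref{S1} tends to zero locally in measure. As $\hat\sigma_k(t)$ is bounded in $L_2$, it converges weakly, and so does $\sigma_k(t)$.

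b) Let $\tau_k$ solve \eqref{ode} with $A_k'\circ X^k$ in place of $\hat A$. Since $A'_k\circ X^k\to\hat A$ in $L_2$, estimate \eqref{S1} and dominated convergence give $\tau_k\to\hat\sigma$ in $L_2(\R^n;C[0,1])$.

The function $\Lambda_k=\int_0^1|A_k''|\circ X^k_t\,dt$ tends to zero in $L_1$. Choose $\delta_k\to0$ so that the measure of $G_k=\{\Lambda_k>\delta_k\}$ tends to zero. Outside $G_k$,
$$|\hat\sigma_k-\tau_k|\le2\big(\mu+\sup_t|\tau_k|\big)\Lambda_k,$$
and the right-hand side tends to zero in $L_2(\R^n\setminus G_k)$. On $G_k$ we use the equation for $\hat\sigma_k-\mu P$, whose right-hand side is $\mu L_P(\hat A_k)-\mu P/\lambda$. It gives
$$|\hat\sigma_k|\le|\sigma_0|+C+C\int_0^1|A_k'|\circ X^k_t\,dt+\mu\int_0^1|L_P(A_k'')|\circ X^k_t\,dt.$$
The first three terms, and also $\sup_t|\tau_k|$, tend to zero in $L_2(G_k)$. It remains to compose with $(X_t^k)^{-1}$.
\end{proof}

\section{A damped problem and passage to the limit}

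\begin{defn}\label{sub}
A \emph{subsolution} is a pair $(u,R)$ with the following properties.
\begin{itemize}
\item[(i)] $u\in C_w([0,1];V)\cap C((0,1];H^1_\loc(\Omega))$ and $u(0)=a$; the tensor $R\in C([0,1];L_1(\Omega))$ is symmetric.
\item[(ii)] Equation \eqref{w1} holds with $\sigma[u]+R$ in place of $\sigma$.
\item[(iii)] On every ball $O\Subset\Omega$ there is a divergence-free field $u^\sharp\in C((0,1];C^\infty(O))$ such that $D_t(u-u^\sharp)\in C((0,1];W^1_1(O))$. If $\Omega=\R^n$, this holds with $u^\sharp=0$.
\end{itemize}
The function $e$ of a subsolution is that of the pair $(u,\sigma[u])$.
\end{defn}

The field $u^\sharp$ absorbs the influence of a rough boundary, whose time derivative we cannot estimate. This section is devoted to the following statement.

\begin{prop}\label{exsub}
Let $\kappa:[0,1]\to[0,1]$ be continuous, with $\kappa(0)=0$ and $\kappa(t)>0$ for $t>0$. Then there is a subsolution with $e(t)\le e(0)$ and $\|R(t)\|_{L_1}\le C_0\kappa(t)$ for all $t$. The constant $C_0$ does not depend on $\kappa$.
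\end{prop}

We first define the damping. Partition $\Omega$ into a locally finite family of dyadic cubes $K_j\Subset\Omega$, $j\ge1$. Below, $K$ runs over the dyadic subcubes of the $K_j$, and $\langle F\rangle_K$ is the mean of $F$ over $K$. Let $d_KF$ equal $\langle F\rangle_{K'}-\langle F\rangle_K$ on each child $K'$ of $K$, and zero outside $K$. Put
$$SF=\Big(\sum_K\langle|d_KF|^2\rangle_K1_K\Big)^{1/2},\qquad \B F=\sum_j2^{-j}\sum_{K\subset K_j}\langle SF\rangle_K\,d_KF.$$
If $F$ is supported in $K_j$ and has mean zero, then $\|SF\|_{L_p}$ is equivalent to $\|F\|_{L_p}$ for $1<p<\infty$. Moreover, $\|F\|_{\mathcal H^1}\le C\|SF\|_{L_1}$, where $\mathcal H^1$ is the Hardy space on $\R^n$. These are classical properties of the Haar system, see \cite{M}.

Let $\mathcal M$ be the dyadic maximal operator of $K_j$. On $K_j$,
$$S(\B F-\B F')\le2^{-j}\big(\mathcal M(SF)\,S(F-F')+\mathcal M(S(F-F'))\,SF'\big).$$
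This yields the first two of the relations
\begin{gather}
\|1_{K_j}(\B F-\B F')\|_{\mathcal H^1}\le C2^{-j}(\|F\|+\|F'\|)\|F-F'\|_{L_2(K_j)},\label{B1}\\
\|\B F\|_{L_{3/2}(K_j)}\le C\|F\|^2_{L_3(K_j)},\qquad(\B F,F)=\sum_j2^{-j}\|SF\|^3_{L_3(K_j)},\label{B2}
\end{gather}
and the third is immediate. For a dyadic cube $K_0\subset K_j$ consider the convex functional $\Psi(F)=\frac{2^{-j}}3\int_{K_0}(SF)^3$. Its derivative at $F$ in the direction $F'$ differs from $\int_{K_0}\B F:F'$ only by the terms coming from the finitely many $K\supsetneq K_0$. Hence, for $F,F'\in L_3(K_j)$,
\begin{equation}\label{B3}
\int_{K_0}\B F:F'\ge\Psi(F)-\Psi(F-F')-C_{K_0}\|F\|^2\max_K|\langle F'\rangle_K|,
\end{equation}
where the maximum is over a finite family of cubes determined by $K_0$.

Let $\nu:[0,1]\times\R^n\to[0,1]$ be $1$-Lipschitz, and set
$$Q_\nu(A)=\frac{Q(A)}{1+\nu|A|},\qquad\D(A)=\B\E+\exp(-|x|)\,|\E|^{1/2}\E,$$
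where $\E$ is the symmetric part of $A$. By \eqref{B1} and H\"older's inequality, if $A$ is bounded in $L_2$, then $\D(A)$ is bounded in $L_1(\Omega)$, and its $L_1$ norm outside a large compact subset of $\Omega$ is uniformly small.

For $0<\ep\le1$ we consider the auxiliary problem
\begin{gather}
\frac d{dt}(u,\varphi)_V-(u,u\cdot\nabla\varphi)-\alpha^2(A,u\cdot\nabla\nabla\varphi)+\ep(\nabla u,\nabla\varphi)_V+(N,\nabla\varphi)=0,\label{au}\\
N=\alpha^2Q_\nu(A)+\kappa\D(A)+\sigma[u],\qquad u(0)=a,\label{N}
\end{gather}
for $\varphi\in V_3$. By a solution we mean $u\in C_w([0,1];V)\cap L_2(0,1;H^2)$ which also satisfies
\begin{equation}\label{aen}
e(t)+2\int_0^t\big(\ep\|\nabla u\|_V^2+\kappa(\D(A),A)\big)\,ds\le e(0).
\end{equation}

In the rest of this section, ``loc'' for space-time functions refers to $(0,1]\times\Omega$. From \eqref{aen}, \eqref{eform}, \eqref{B2} and Korn's inequality we obtain the following bounds, uniform in $\ep$ and $\nu$:
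\begin{equation}\label{bds}
\begin{gathered}
\|u(t)\|_V^2\le\|a\|_V^2+Ct,\qquad\|\sigma(t)\|\le C,\\
A\text{ is bounded in }L_{3,\loc}\text{ and in }L_{5/2,\loc}((0,1]\times\R^n).
\end{gathered}
\end{equation}
Thus $N$ is bounded in $L_{3/2,\loc}$. By \eqref{au} the functions $(u,\varphi)_V$ are equicontinuous. So every sequence of solutions $u_k$ has a subsequence which converges in $C_w([0,1];V)$ and in $C([0,1];L_{q,\loc}(\R^n))$, $q<6$.

\begin{remark}\label{pass}
Suppose, in addition, that $A_k\to A$ in $L_{2,\loc}$ and that $\nu_k\to\nu$ locally uniformly. Then \eqref{au} and \eqref{N} pass to the limit for every $\varphi\in V_3$. For $\sigma$ this is Lemma \ref{stab} a). For $\D$ it follows from \eqref{B1} and the uniform smallness noted above. The tensors $Q_{\nu_k}(A_k)$ converge locally in measure and are bounded in $L_\infty(0,1;L_1)$ and in $L_{5/4,\loc}((0,1]\times\R^n)$; this suffices, because $\nabla\varphi$ is bounded and vanishes at infinity. The products $u_k\otimes A_k$ converge weakly in $L_{3/2}$. Inequality \eqref{aen} persists by lower semicontinuity.
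\end{remark}

\begin{lemma}\label{gal}
Problem \eqref{au}--\eqref{N} has a solution.
\end{lemma}

\begin{proof}
Restrict \eqref{au} to a finite-dimensional subspace of $V_3$, with the $V$-orthogonal projection of $a$ as datum. Integration in time turns this into a fixed point problem for a compact map of the space of continuous curves. The map is continuous by \eqref{B1} and Lemma \ref{stab} b).

Multiply the map by $\delta\in[0,1]$ and test with $u$. The transport terms and $Q_\nu$ drop out, and $2\int_0^t(\sigma,A)\,ds\ge-\|\sigma_0\|^2/(2\mu)$. So the fixed points are bounded uniformly in $\delta$. Schaefer's theorem gives a Galerkin solution, and it satisfies \eqref{aen}.

Let the subspaces increase to a dense subspace of $V_3$. The Galerkin solutions are bounded in $L_2(0,1;H^2)$, so by interpolation their gradients converge in $L_{2,\loc}$ along a subsequence. We conclude as in Remark \ref{pass}.
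\end{proof}

We next eliminate the pressure locally. Fix a ball $O\Subset\Omega$. Let $\K$ be the convolution with a fundamental solution of $\Delta\Delta_\alpha$, smoothly cut off at a radius much smaller than the distance from $O$ to $\partial\Omega$. Then
$$\Delta\Delta_\alpha\K=I-J,$$
where $J$ is a convolution with a smooth compactly supported kernel. The derivatives of $\K$ of order at most four are bounded on $L_p$, $1<p<\infty$, and from $\mathcal H^1$ to $L_1$ \cite{St}. Given $u$ and $N$, put
\begin{gather*}
U=u-Ju,\qquad B=\nabla U,\qquad F=N-\alpha^2A^2,\qquad g=\tr A^2,\\
H=\K(\Delta-\nabla\divo)\Divo F+\nabla\Delta_\alpha\K g,\qquad q=\Delta_\alpha\K\divo\Divo F-\Delta_\alpha^2\K g,\\
T=\alpha^2\nabla H+F-qI,\qquad l=\alpha^2\big(\nabla J(u\cdot\nabla u)-u\cdot\nabla JA\big).
\end{gather*}

\begin{lemma}\label{local}
Let $\ep\ge0$, $u\in C_w([0,1];V)$, $\ep u\in L_2(0,1;H^2)$, $A\in L_{3,\loc}$ and $N\in L_{3/2,\loc}$. Assume \eqref{au} for $\varphi\in\mathcal V$. Then $u\in C((0,1];H^1_\loc(\Omega))$, and in $(0,1)\times O$
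\begin{gather}
(D_t-\ep\Delta)U=H+J(u\cdot\nabla u)-u\cdot\nabla Ju,\label{DU}\\
\frac{\alpha^2}2(D_t-\ep\Delta)|B|^2+\ep\alpha^2|\nabla B|^2=\divo(T^TU)-U\cdot(H+J\Divo F)+(l-N):B.\label{le}
\end{gather}
\end{lemma}

\begin{proof}
Put $h=D_tu-\ep\Delta u$. Since $\nabla(u\cdot\nabla u)=u\cdot\nabla A+A^2$, equation \eqref{au} reads
$$\Delta_\alpha h+\nabla p=\Divo F,\qquad\divo h=g.$$
Applying $\K(\Delta-\nabla\divo)$ gives $h-Jh=H$, which implies \eqref{DU}. Also $\Delta_\alpha H=(I-J)\Divo F-\nabla q$, so $\Divo T=H+J\Divo F$. The gradient of \eqref{DU} is
$$\alpha^2(D_t-\ep\Delta)B=T+qI-N+l.$$
Here the right-hand side is locally in $L_{3/2}$, and $B$ is locally in $L_3$. Mollify this equation, multiply by $J_\ell B$, and use \eqref{comm} with $p=q=3$. As $\tr B=0$, the limit is \eqref{le}. The same computation for $J_\ell B-J_{\ell'}B$ shows that $J_\ell B$ is a Cauchy family in $C([t_0,1];L_{2,\loc}(O))$ for each $t_0>0$. Finally, $Ju$ is continuous in time with values in smooth functions.
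\end{proof}

\begin{lemma}\label{compact}
Let $u_k$ solve \eqref{au}--\eqref{N} with $\ep_k\to0$ and arbitrary $\nu_k$. Then a subsequence converges in $C([t_0,1];H^1(O))$ for all $t_0>0$ and all balls $O\Subset\Omega$.
\end{lemma}

\begin{proof}
We may assume that $u_k\to u$ in the sense stated after \eqref{bds}, and that $\nu_k\to\nu$ locally uniformly. With $Z_k=A_k-A$, we may also assume
$$N_k\wto N,\quad|Z_k|^2\wto d\quad\text{in }L_{3/2,\loc},\qquad\sigma_k:Z_k\wto f\quad\text{in }L_{6/5,\loc}.$$
Lemma \ref{local} applies to $u$ with $\ep=0$ and this $N$.

\emph{Step 1: an inequality for the defect.} We have $A_k^2\wto A^2$, because $(A^2)_{ij}=\divo(u_i\partial_ju)$. Hence $T_k$, $H_k$ and $F_k$ converge weakly in $L_{3/2}$, while $U_k\to U$ in $L_3$, $l_k\to l$ in $L_2$, and $JZ_k\to0$ uniformly. Pass to the limit in \eqref{le} for $u_k$ and subtract \eqref{le} for $u$. Along a subsequence,
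$$\frac{\alpha^2}2D_td\le-\lim N_k:Z_k$$
in the sense of distributions. We examine the first two parts of $N_k$.

By \eqref{QA} and its polarization,
$$Q(A+Z):Z=-Q(A+Z):A=Q(A):Z-Q(Z):A.$$
Moreover, $(1+\nu|A+Z|)^{-1}$ and $(1+\nu|A|)^{-1}$ differ by at most $|Z|/|A|$. Therefore
$$|Q_{\nu_k}(A_k):Z_k-Q_{\nu_k}(A):Z_k|\le C|A||Z_k|^2.$$
Since $Q_{\nu_k}(A)$ converges strongly in $L_{3/2,\loc}$, the limit of $Q_{\nu_k}(A_k):Z_k$ is at least $-C|A|d$.

The limit of $\kappa\D(A_k):Z_k$ is nonnegative. For the second part of $\D$ this is monotonicity. For the first part, approximate a nonnegative test function uniformly by nonnegative functions which are dyadic step functions of $x$. Then use \eqref{B3} with $F=\E_k$ and $F'=\E_k-\E$. The means of $F'$ tend to zero uniformly in $t$, and $\Psi$ is weakly lower semicontinuous. We arrive at
\begin{equation}\label{def}
D_td\le C|A|d+C|f|\qquad\text{in }(0,1)\times\Omega.
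\end{equation}

\emph{Step 2: the defect vanishes.} Pass to a subsequence for which $\sup_t|X_t^k-X_t|\to0$ almost everywhere. By Egorov's theorem and Lemma \ref{stay}, $\Omega$ is exhausted, up to a null set, by sets $G$ of finite measure with three properties: the convergence is uniform on $G$; the function $\sigma^*$ associated with $\sigma[u]$ is bounded on $G$; and all trajectories from $G$ lie in one compact subset of $\Omega$.

Fix such a set $G$. If $f_k\wto f_\infty$ in $L_{p,\loc}$ for some $p>1$, then $f_k\circ X^k\wto\hat f_\infty$ in $L_p((t_0,1)\times G)$. This follows by changing variables and using the strong convergence of the inverse composition operators. The function $\hat Z_k=\hat A_k-\hat A$ differs from $Z_k\circ X^k$ by a term which tends to zero in $L_2$. Consequently
$$|\hat Z_k|^2\wto\hat d,\qquad(\hat\sigma_k-\hat\sigma):\hat Z_k\wto\hat f\qquad\text{in }L_1((t_0,1)\times G).$$
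By \eqref{S1}, the modulus of the last product is at most $C_G(|\hat Z_k|^2+\int_0^t|\hat Z_k|^2ds)$. Since $\int_0^{t_0}\|\hat Z_k\|^2ds\le Ct_0$ and $t_0$ is arbitrary, we get $|\hat f|\le C_G(\hat d+\int_0^t\hat d\,ds)$.

Now mollify \eqref{def}, use \eqref{comm} with $p=3$ and $q=3/2$, and compose with the flow. For almost every $y\in G$,
\begin{equation}\label{gr}
\partial_t\hat d\le C_G(1+|\hat A|)\hat d+C_G\int_0^t\hat d\,ds
\end{equation}
in the sense of distributions on $(0,1)$. By \eqref{bds} and weak convergence,
$$\limsup_k\|u_k(t)-u(t)\|_V^2\le\|a\|_V^2+Ct-\|u(t)\|_V^2.$$
The right-hand side tends to zero as $t\to0$, because $u(t)\wto a$. Thus $\frac1t\int_0^t\int_G\hat d\to0$, and the essential lower limit of $\hat d(t,y)$ at $t=0$ is zero for almost every $y$. As $\hat A(\cdot,y)\in L_1(0,1)$, Gronwall's lemma applied to \eqref{gr} gives $\hat d=0$. Hence $A_k\to A$ in $L_{2,\loc}$.

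\emph{Step 3: uniformity in time.} Let $\chi\in C_c^\infty(O)$ and $\phi_k(t)=\|\chi B_k(t)\|^2$. Test \eqref{le} with $\chi^2$ and write $B_k=A_k-JA_k$ in the term containing $N_k$. By \eqref{QA} and \eqref{bds}, for $t_0\le s<t$,
$$\phi_k(t)-\phi_k(s)\le C(t-s)^{1/3}-\frac2{\alpha^2}\int_s^t\kappa\int\chi^2\,\B\E_k:\E_k.$$
Replace $\chi^2$ by a nonnegative dyadic step function within $\delta$ of it, and use \eqref{B3} with $F'=F$. The last term is then at most $C\delta+C_\delta(t-s)$.

The functions $\phi_k$ converge in $L_1(t_0,1)$ to the continuous function $\phi=\|\chi B\|^2$. Averaging the above one-sided estimate over $s$ near $t$ gives
$$\limsup_k\ \sup_{t\ge2t_0}(\phi_k(t)-\phi(t))\le0.$$
Since $\chi B_k\wto\chi B$ uniformly in $t$, and $\chi B$ is strongly continuous, the convergence is strong and uniform on $[2t_0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exsub}]
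Let $\mathcal L$ be the set of all limits obtained in Lemma \ref{compact}. By a diagonal argument, $\mathcal L$ is compact in the topology of that lemma. Hence there are numbers $\nu_{ij}>0$ such that
$$\|Q(A(t))-Q_\nu(A(t))\|_{L_1(K_j)}\le2^{-j}\kappa(t)$$
whenever $u\in\mathcal L$, $t\in[2^{-i},2^{1-i}]$ and $\nu\le\nu_{ij}$ on $[2^{-i},2^{1-i}]\times K_j$. Fix a $1$-Lipschitz function $\nu$ which obeys all these bounds and is positive on $(0,1]\times\Omega$.

Let $u\in\mathcal L$ be a limit of solutions with this $\nu$ and $\ep_k\to0$. By Remark \ref{pass}, $u$ satisfies \eqref{au}--\eqref{aen} with $\ep=0$. So (ii) of Definition \ref{sub} holds with
$$R=\alpha^2(Q_\nu(A)-Q(A))+\kappa\D(A),$$
and $\|R(t)\|_{L_1}\le C_0\kappa(t)$. The tensor $R$ is continuous in $L_1(K_j)$ for each $j$, and it is uniformly small outside finitely many $K_j$. This gives (i).

For (iii) take $u^\sharp=Ju$. By \eqref{DU} it suffices to show that $H\in C((0,1];W_1^1(O))$. We claim that, near $O$, the fields $F$ and $g$ are sums of continuous functions of $t>0$ with values in $\mathcal H^1$ or in $L_{4/3}$.

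For $\B\E$ this is \eqref{B1}. It is clear for $\sigma$ and $|\E|^{1/2}\E$. It holds for $Q_\nu(A)$ because $|Q_\nu(A)|\le C|A|/\nu$ and $\nu$ is locally bounded below. Finally, the entries $\nabla u_i\cdot\partial_ju$ of $A^2$ are products of a gradient and a divergence-free field. Such products define a bounded bilinear map $L_2\times L_2\to\mathcal H^1$ \cite{CLMS}. To apply this, replace $u$ near $O$ by a compactly supported divergence-free extension which is continuous in $H^1$. The claim follows, and the mapping properties of $\K$ give the continuity of $H$.

If $\Omega=\R^n$ and $\psi\in C_c^\infty$, then $(u,\psi)=(u,\varphi)_V$, where $\varphi\in V_3$ is the Leray projection of $\Delta_\alpha^{-1}\psi$. The equation then shows that $\partial_tJu$ is continuous for $t>0$, together with all its space derivatives. So $u^\sharp=0$ is admissible too.
\end{proof}

\section{Removal of the error}

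Call a matrix \emph{elementary} if it has the form $P=k\otimes k-\xi\otimes\xi$ with orthonormal vectors $k,\xi$. Then $-P$ is elementary too, and a direct computation gives
\begin{equation}\label{shear}
Q(k\otimes\xi)=-P,\qquad L_P(k\otimes\xi)=0.
\end{equation}
The first identity says that a shear produces the stress $-P$ in the momentum equation. The second, through Lemma \ref{stab} b), says that a thin and intense shear layer hardly changes $\sigma$. In this section a dot denotes the time derivative.

\begin{lemma}\label{step}
Let $O\Subset\Omega$ be a ball, $\chi\in C_c^\infty(O)$, $P$ an elementary matrix and $M>0$. There are $C_1,\delta_0>0$ with the following property. Let $(u,R)$ be a subsolution with $\|u\|_V\le M$, let $0<\delta<\delta_0$ and $0<t_0<1$, and let $s\in C_c^\infty((t_0,t_0+\delta^2))$. Then there is a sequence of subsolutions $(u_m,R_m)$, equal to $(u,R)$ on $[0,t_0]$, such that:

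a) the differences $u_m-u$ are supported in one compact subset of $\Omega$, are bounded in $C([0,1];V)$, and tend to zero in $C([0,1];W^1_1)$;

b) uniformly in $t$, as $m\to\infty$,
\begin{multline*}
\|R_m-R-\alpha^2\dot s^2\chi^2P\|_{L_1}+\big|\|u_m-u\|_V^2-\alpha^2\dot s^2\|\chi\|^2\big|+\|\sigma[u_m]-\sigma[u]\|\\
\le C_1\delta\Big(\dot s^2+\int|\dot s|\,dt\Big)+o(1).
\end{multline*}
\end{lemma}

\begin{proof}
The construction has three parameters, $L$, $\Lambda$ and $r$. We write $o(1)$ for quantities which tend to zero, uniformly in $t$, when first $L\to0$, then $\Lambda\to\infty$, and then $r\to0$. The required sequence is a diagonal one. Constants $C$ depend only on $O,\chi,M$ and the parameters of the problem. Constants $C'$ may depend on everything except $L$. Put
$$Q_1(A)=Q(A)-A^2-(A^2)^T.$$

\emph{Step 1: the profile.} Let $Y=(0,1)^n$. Take $\beta\in C_c^\infty(Y)$ with $\|\beta\|=1$ and $\|\beta^2-1\|_{L_1(Y)}\le\delta$. Take a smooth $1$-periodic function $f$ with $\int_0^1(f'')^2=1$ and $\int_0^1|f''|\le r$. Define the divergence-free field
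$$Z=k\,(\xi\cdot\nabla\psi)-\xi\,(k\cdot\nabla\psi),\qquad\psi(y)=\Lambda^{-2}\beta(y)f(\Lambda\xi\cdot y).$$
For a matrix $F$ close to $I$ with $\det F=1$, put
\begin{gather*}
Z_F(x)=FZ(F^{-1}x),\qquad k_F=Fk,\qquad\xi_F=F^{-T}\xi,\\
P_F=|\xi_F|^2k_F\otimes k_F-|k_F|^2\xi_F\otimes\xi_F.
\end{gather*}
Note that $k_F\perp\xi_F$. In the next formulas $\beta$ is evaluated at $y=F^{-1}x$, and periodic functions at $\Lambda\xi\cdot y$. Since $Z\cdot\xi=O(\Lambda^{-2})$, and differentiation along $k$ does not act on $f$,
\begin{equation}\label{Z1}
\nabla Z_F=\beta f''\,k_F\otimes\xi_F+O(\Lambda^{-1}),\qquad|Z_F|+|\nabla(Z_F\cdot\nabla Z_F)|=O(\Lambda^{-1}).
\end{equation}
Hence $Q_1(\nabla Z_F)=-\beta^2(f'')^2P_F+O(\Lambda^{-1})$.

Let $g$ be periodic with $g''=(f'')^2-1$. Put $\phi=\Lambda^{-2}\beta^2g$, $\Sigma=k_F\otimes\xi_F-\xi_F\otimes k_F$ and
$$\Theta_F=|\xi_F|^{-2}\,\Sigma\,\nabla^2\phi\,\Sigma^T-|k_F|^2\nabla^2\phi.$$
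The first term is divergence-free because $\Sigma$ is skew, and the divergence of the second is a gradient. So $\Theta_F$ is symmetric, compactly supported, and orthogonal to gradients of divergence-free fields. Since $\nabla^2\phi=\beta^2g''\xi_F\otimes\xi_F+O(\Lambda^{-1})$,
\begin{equation}\label{Z2}
Q_1(\nabla Z_F)+\Theta_F=-\beta^2P_F+O(\Lambda^{-1}).
\end{equation}

\emph{Step 2: splitting the velocity.} Fix balls $O\Subset O'\Subset O''\Subset\Omega$, and let $\mathcal I=[t_0,t_0+\delta^2]\cap[0,1]$. Write $u=u^\sharp+U$ on $O''$, as in Definition \ref{sub}, and put
$$\bar u=u^\sharp+J_LU,\qquad z=U-J_LU.$$
Let $m_1(t,x)$ and $m_2(t,x)$ be the suprema of $|\nabla\bar u|$ and of $L|\nabla^2\bar u|+L^2|\nabla^3\bar u|$ over the ball of radius $2nL$ about $x$. As $L\to0$ we have, in norms over $O'$ and uniformly on $\mathcal I$,
\begin{equation}\label{split}
\begin{gathered}
\limsup(\|\bar u\|+\|m_1\|)\le C,\qquad\|m_2\|\to0,\\
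\|\nabla z\|+L^{-1}\|z\|+\|\nabla D_tz\|_{L_1}+L^{-1}\|D_tz\|_{L_1}\to0.
\end{gathered}
\end{equation}
The bound in the first line holds because $\bar u=J_Lu+(u^\sharp-J_Lu^\sharp)$. For the limits, note that $D_tz=(I-J_L)D_tU+c_L$, where
$$c_L(x)=\int j_L(x-x')\,(u(x')-u(x))\cdot\nabla U(x')\,dx'$$
and $j_L$ is the kernel of $J_L$. One has $L^{-1}\|c_L\|_{L_1}+\|\nabla c_L\|_{L_1}\le C\|\nabla u\|\|\nabla U\|$. Thus all the quantities in question are bounded, uniformly in $L$, in terms of the $H^1$ norms of $u$ and $U$ and the $W^1_1$ norm of $D_tU$. They tend to zero when these arguments are smooth, since $j_L$ is even. As the arguments range over compact sets for $t\in\mathcal I$, \eqref{split} follows.

\emph{Step 3: good cubes.} Let $\bar X_t$ be the flow of $\bar u$ with $\bar X_{t_0}=\mathrm{id}$. Put $\epsilon_L=L+\sup_{\mathcal I}\|m_2\|^{1/2}$. Consider the cubes $Y_i=y_i+LY$ with $y_i\in L\mathbb Z^n\cap\supp\chi$. Call $Y_i$ \emph{good} if, along the trajectory of at least one of its points,
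$$\int_{\mathcal I}(|\bar u|+m_1)\,dt\le\delta,\qquad\int_{\mathcal I}m_2\,dt\le\epsilon_L.$$
For small $\delta_0$, a trajectory cannot leave $O$ without violating the first condition. The flow preserves measure and $|\mathcal I|\le\delta^2$. So, by Chebyshev's inequality for trajectories stopped at $\partial O$, the other cubes have total measure at most $C\delta+o(1)$.

On a good cube, Gronwall's lemma and a continuity argument show that all trajectories stay within $2nL$ of the distinguished one, and that
\begin{equation}\label{good}
|\bar X_t-\mathrm{id}|\le\delta+CL,\quad|\nabla\bar X_t-I|\le C\delta,\quad L|\nabla^2\bar X_t|+L^2|\nabla^3\bar X_t|\le C\epsilon_L.
\end{equation}

\emph{Step 4: the new velocity.} Write $\Phi_*v=(\nabla\Phi\,v)\circ\Phi^{-1}$. Let $\Psi_\tau$ be the flow of
$$Z^L(y)=\sum_{Y_i\text{ good}}\chi(y_i)\,L\,Z\big((y-y_i)/L\big).$$
Put $\Phi_t=\bar X_t\circ\Psi_{s(t)}\circ\bar X_t^{-1}$ on the images of the good cubes. Let $\Phi_t=\mathrm{id}$ elsewhere and for $t\notin\mathcal I$. These are volume-preserving diffeomorphisms, smooth in $x$ and $C^1$ in $t$. Define
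\begin{equation}\label{new}
\tilde u=\partial_t\Phi\circ\Phi^{-1}+\Phi_*u.
\end{equation}
This field is divergence-free, it equals $u$ outside $O'$, and $\tilde u-u\in C([0,1];V)$. Its flow is $\Phi_t\circ X_t$. With $\tilde D_t=\partial_t+\tilde u\cdot\nabla$, a change of variables gives
\begin{equation}\label{chain}(\tilde D_tv)\circ\Phi=D_t(v\circ\Phi).\end{equation}

Put $\bar D_t=\partial_t+\bar u\cdot\nabla$, $w^0=(\bar X_t)_*Z^L$, $w=\dot sw^0$ and $\tilde z=\Phi_*z$. Then
$$\bar D_tw^0=w^0\cdot\nabla\bar u,\qquad\bar D_t\Phi=(\bar u+w)\circ\Phi,\qquad\tilde u=\bar u+w+\tilde z.$$
From \eqref{good} we get $L^{j-1}|\nabla^j\Phi^{\pm1}|\le C'$ for $1\le j\le3$, and $L^{j-1}|\nabla^jw^0|\le C'$ for $0\le j\le2$. Next,
$$\bar D_t\nabla\Phi=\big(\nabla(\bar u+w)\circ\Phi\big)\nabla\Phi-\nabla\Phi\,\nabla\bar u,$$
so $|\bar D_t\nabla\Phi|+L|\nabla\bar D_t\nabla\Phi|\le C'(1+m_1+m_2)$. By \eqref{chain},
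$$(\tilde D_t\tilde z)\circ\Phi=\nabla\Phi\,D_tz+(\bar D_t\nabla\Phi)z+(z\cdot\nabla\nabla\Phi)z.$$
These bounds, \eqref{split} and the Cauchy--Schwarz inequality give, as $L\to0$,
\begin{equation}\label{tail}
\|\nabla\tilde z\|+L^{-1}\|\tilde z\|+\|\tilde D_t\tilde z\|_{W^1_1}\to0\qquad\text{on }O'.
\end{equation}

Near the image of a good cube put $F_i=\nabla\bar X_t(y_i)$ and $x=\bar X_t(y_i)+Lx'$. By \eqref{good}, $L^{-1}w^0-\chi(y_i)Z_{F_i}(x')$ tends to zero in $C^2$ with respect to $x'$ as $L\to0$, uniformly in $i$ and $t$. Let $\Theta=\sum_i\chi(y_i)^2\Theta_{F_i}(x')$. We use \eqref{shear}, \eqref{Z1} and \eqref{Z2} on each cube and sum. Here $|F_i-I|\le C\delta$, and $|\chi-\chi(y_i)|\le C\delta+o(1)$ on $\bar X_t(Y_i)$. Taking into account the choice of $\beta$ and the measure of the omitted cubes, we find
\begin{gather}
\|w^0\|+\|w^0\|_{W^1_1}+\|w^0\cdot\nabla w^0\|_{W^1_1}=o(1),\label{wa}\\
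\big|\|\nabla w^0\|^2-\|\chi\|^2\big|+\|L_P(\nabla w^0)\|+\|Q_1(\nabla w^0)+\Theta+\chi^2P\|_{L_1}\le C\delta+o(1).\label{wb}
\end{gather}
In particular, $\nabla w$ is bounded in $L_2$ and small in $L_1$. Since $A(t)$, $t\in\mathcal I$, ranges over a compact subset of $L_2(O')$,
\begin{equation}\label{cross}
\big\|\,|A|\,|\nabla w|\,\big\|_{L_1}=o(1).
\end{equation}

\emph{Step 5: the acceleration.} Let $h=\tilde D_t\tilde u-D_tu$. The distribution $\partial_t\bar u$ cancels in this difference, and
$$h=\ddot sw^0+w\cdot\nabla w+2w\cdot\nabla\bar u+(\tilde z-z)\cdot\nabla\bar u+\tilde z\cdot\nabla w+\tilde D_t\tilde z-D_tz.$$
So $h\in C([0,1];W^1_1)$, with compact support in $O'$. By \eqref{split}, \eqref{tail}, \eqref{wa} and \eqref{cross},
\begin{equation}\label{hsmall}\|h\|_{W^1_1}=o(1).\end{equation}
For the third term we used $|w||\nabla^2\bar u|\le C'm_2$ and $\nabla\bar u=A-\nabla z$. Property (iii) of Definition \ref{sub} passes to $\tilde u$ on any ball, with the same field $u^\sharp$, because
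$$\tilde D_t(\tilde u-u^\sharp)=D_t(u-u^\sharp)+h-(\tilde u-u)\cdot\nabla u^\sharp.$$
From now on we work along a diagonal sequence.

\emph{Step 6: writing $h$ as a divergence.} We need a symmetric tensor $\mathcal Rh\in C([0,1];L_1)$, tending to zero, such that $(\mathcal Rh,\nabla\varphi)=-(h,\varphi)$ for $\varphi\in V$.

Suppose first that $\Omega\ne\R^n$. Take a ball $O_*\supset O'$ for which $O_*\setminus\Omega$ has positive capacity. The zero set of a nonzero rigid motion has capacity zero. So Korn's inequality and the usual compactness argument give
$$\|\varphi\|_{H^1(O_*)}\le C\|\E(\varphi)\|_{L_2(O_*)},\qquad\varphi\in V.$$
As $W^1_1\subset L_{3/2}$, the Riesz theorem provides $\mathcal Rh\in L_2(O_*)$, depending linearly and boundedly on $h\in W_1^1$.

If $\Omega=\R^n$, Korn's inequality modulo rigid motions gives the same conclusion, provided that $h$ is orthogonal to rigid motions. Put $\mathfrak m(v)=\int(x\otimes v-v\otimes x)\,dx$. Since
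$$h=\partial_t(\tilde u-u)+\Divo(\tilde u\otimes\tilde u-u\otimes u),$$
we have $\int h=0$ and $\mathfrak m(h)=\dot{\mathfrak g}$, where $\mathfrak g=\mathfrak m(\tilde u-u)$. By \eqref{hsmall}, $\mathfrak g\to0$ in $C^1[0,1]$. We cancel $\mathfrak g$ in a fixed ball $O_0$ disjoint from $O'$.

Choose smooth divergence-free fields $Z^\vartheta$, compactly supported in $O_0$ and linear in the skew matrix $\vartheta$, with $\mathfrak m(Z^\vartheta)=\vartheta$. Let $\Xi_\vartheta$ be their time-one maps. Redefine $\Phi_t=\Xi_{\vartheta(t)}$ on $O_0$, and keep \eqref{new}. The contribution of $O_0$ to $\mathfrak m(\tilde u-u)$ has the form $\mathfrak a(\vartheta)\dot\vartheta+\mathfrak c(t,\vartheta)$. Here $\mathfrak a$ is smooth, $\mathfrak a(0)$ is the identity, and $\mathfrak c(t,0)=0$. The function $\mathfrak c$ is a pairing of $u(t)$ with a smooth compactly supported field depending smoothly on $\vartheta$. It is of class $C^1$, because $D_tu\in C((0,1];W^1_{1,\loc})$ in the present case.

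Solve $\mathfrak a(\vartheta)\dot\vartheta+\mathfrak c(t,\vartheta)=-\mathfrak g$ with $\vartheta=0$ for $t\le t_0$. Far enough along the sequence the solution exists on $[0,1]$, and $\vartheta\to0$ in $C^2$. On $O_0$,
$$(\tilde D_t\tilde u)\circ\Phi=\partial_t^2\Phi+2(\nabla\partial_t\Phi)u+(u\cdot\nabla\nabla\Phi)u+\nabla\Phi\,D_tu.$$
So on $O_0$ we have $\tilde u\to u$ in $H^1$ and $\tilde D_t\tilde u\to D_tu$ in $W^1_1$, uniformly in $t$. Thus \eqref{hsmall} and (iii) persist for the modified fields, and now $\mathfrak m(h)=0$. We take $O_*\supset O'\cup O_0$.

\emph{Step 7: the new error.} In both cases $\tilde u-u-w\to0$ in $C([0,1];V)$. Together with \eqref{wa} and \eqref{wb}, this gives a) and the estimate of the second term in b). Put $\tilde A=\nabla\tilde u$ and $\tilde\sigma=\sigma[\tilde u]$. Lemma \ref{stab} b) with $A''=\nabla w$, and \eqref{wb}, give
\begin{equation}\label{sig}
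\|\tilde\sigma-\sigma\|\le C\delta\int|\dot s|\,dt+o(1).
\end{equation}
Trajectories of $u$ which never meet $O'$ or $O_0$ are unchanged, and so is the stress along them. The starting points of the other trajectories form a set of measure at most $\|\chi_0\|_{L_1}+\int_0^1\|u\cdot\nabla\chi_0\|_{L_1}dt\le C$, where $\chi_0$ is a cutoff equal to one on these balls. Hence $\tilde\sigma-\sigma\in C([0,1];L_1)$, and \eqref{sig} holds in $L_1$ too.

For $\varphi\in V_3$ the identity $D_tA=\nabla D_tu-A^2$ gives
\begin{multline*}
\frac d{dt}(\tilde u-u,\varphi)_V+b(\tilde u;\varphi)-b(u;\varphi)\\
=(h,\varphi)+\alpha^2\big(2\E(h)+Q_1(\tilde A)-Q_1(A),\nabla\varphi\big).
\end{multline*}
Here we have added the terms $(\nabla h)^T$ and $-(\tilde A^2-A^2)^T$. They are compactly supported and their divergences are gradients, since $\Divo(A^2)^T=\frac12\nabla\tr A^2$; so they do not contribute. Therefore $(\tilde u,\tilde R)$ is a subsolution if we put
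$$\tilde R=R+\mathcal Rh-2\alpha^2\E(h)-\alpha^2\big(Q_1(\tilde A)-Q_1(A)+\dot s^2\Theta\big)-(\tilde\sigma-\sigma).$$
By \eqref{cross}, $Q_1(\tilde A)-Q_1(A)=\dot s^2Q_1(\nabla w^0)+o(1)$ in $L_1$. Now \eqref{wb}, \eqref{hsmall} and \eqref{sig} complete the proof of b).
\end{proof}

\begin{lemma}\label{sum}
Let $(u,R)$ be a subsolution and $t_*>0$. Consider finitely many elementary matrices $P_j$, smooth functions $\chi_j$ compactly supported in balls $O_j\Subset\Omega$, and continuous functions $c_j(t)\ge0$ vanishing on $[0,2t_*]$. Put $c=\sum c_j\|\chi_j\|^2$. For every $\epsilon>0$ there is a subsolution $(\tilde u,\tilde R)$, equal to $(u,R)$ on $[0,t_*]$, such that $\tilde u-u\in C([0,1];V)$ and, for all $t$,
$$\Big\|\tilde R-R-\sum c_j\chi_j^2P_j\Big\|_{L_1}+\big|\|\tilde u-u\|_V^2-c\big|+|\tilde e-e-c|\le\epsilon.$$
\end{lemma}

\begin{proof}
We may assume that $c_j=\alpha^2b_j^2$ with smooth $b_j$ vanishing for $t\le2t_*$. Take smooth functions $\pi_l$ with $\sum\pi_l^2=1$ on $[0,1]$, supported in intervals of length less than $\delta^2<t_*$, at most two of which overlap at any point. Consider the functions
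$$s=\Lambda^{-1}b_j\pi_l\sin\Lambda t,\qquad s=\Lambda^{-1}b_j\pi_l\cos\Lambda t.$$
For large $\Lambda$, the sum of $\alpha^2\dot s^2$ over the functions with a given $j$ is within $\delta$ of $c_j$. The sums of $\dot s^2$ and of $\int|\dot s|\,dt$ are bounded independently of $\delta$.

Apply Lemma \ref{step} successively with all these functions. By its part a), the $V$-scalar products of a new increment with $u$ and with the earlier increments tend to zero uniformly in $t$. At each application we go so far along the sequence that all such products and all the terms $o(1)$, over the whole procedure, add up to at most $\delta$. By induction the bound $M^2=\sup\|u\|_V^2+\sup c+1$ holds throughout, if $\delta$ is small. So the constants $C_1$ stay fixed, and the total error is at most $C\delta$.
\end{proof}

\begin{prop}\label{ci}
There is a constant $C_*=C_*(n)$ with the following property. Let $(u,R)$ be a subsolution, and let $\rho\in C[0,1]$ satisfy $\rho(0)=0$ and $\rho(t)>C_*\|R(t)\|_{L_1}$ for $t>0$. Then there is a weak solution $(\tilde u,\sigma[\tilde u])$ on $[0,1]$ with $\tilde u-u\in C([0,1];V)$ and $\tilde e=e+\rho$.
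\end{prop}

\begin{proof}
Multiples of $I$ do not affect the equation, so we replace each error by its traceless part. The space of traceless symmetric matrices has a basis of elementary matrices. Adding their negatives, we can write $-R=\sum_l\gamma_l(R)P_l$ with Lipschitz functions $\gamma_l\ge0$ such that $\sum\gamma_l(R)\le C_*|R|$.

Starting from $(u_0,R_0)=(u,R)$, we construct subsolutions $(u_q,R_q)$ with $u_q-u\in C([0,1];V)$. The functions $\rho_q=e+\rho-e_q$ are then continuous and vanish at $t=0$. We require that
\begin{equation}\label{ind}
\rho_q>C_*\|R_q\|_{L_1}\ \text{ on }(0,1],\qquad\rho_{q+1}<4^{-q},\qquad\|u_{q+1}-u_q\|_V^2\le2\rho_q.
\end{equation}

Given $(u_q,R_q)$, choose $t_*>0$ and a continuous $\vartheta:[0,1]\to[0,1)$, vanishing on $[0,2t_*]$, such that $(1-\vartheta)\rho_q<4^{-q}$. Each $\gamma_l(R_q)$ can be approximated in $C([t_*,1];L_1)$ by finite sums of terms $c(t)\chi(x)^2$ with $c\ge0$ and $\chi$ as in Lemma \ref{sum}. So $-R_q$ is approximated as closely as we wish by a sum $\sum c_j\chi_j^2P_j$ with $\sum c_j\|\chi_j\|^2<\rho_q$ on $[t_*,1]$. Adding two terms with opposite matrices, we achieve $\sum c_j\|\chi_j\|^2=\rho_q$.

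Apply Lemma \ref{sum} with the coefficients $\vartheta c_j$. Nothing changes on $[0,t_*]$. On $[t_*,1]$ the quantities $R_{q+1}$, $\rho_{q+1}$ and $\|u_{q+1}-u_q\|_V^2$ are arbitrarily close to $(1-\vartheta)R_q$, $(1-\vartheta)\rho_q$ and $\vartheta\rho_q$. Since $(1-\vartheta)(\rho_q-C_*\|R_q\|_{L_1})$ has a positive minimum on $[t_*,1]$, the induction continues.

By \eqref{ind}, $u_q-u$ converges in $C([0,1];V)$ and $R_q\to0$ in $C([0,1];L_1)$. By Lemma \ref{stab} b), $\sigma[u_q]$ converges in $C([0,1];L_2)$ to the stress of the limit. So the limit is a weak solution, and $\tilde e=e+\rho$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
a) The function $\omega_1(t)=\int_0^t\min\{1,\omega\}\,ds$ is continuous, positive for $t>0$, and at most $\omega$ on $[0,1]$. Proposition \ref{exsub} gives a subsolution with $e\le e(0)$ and $C_*\|R\|_{L_1}<\omega_1/4$ for $t>0$. Apply Proposition \ref{ci} with $\rho=c\,\omega_1$, $c\in[\frac14,\frac12]$. We obtain weak solutions on $[0,1]$ whose functions $e$ are pairwise different at every $t>0$ and do not exceed $e(0)+\omega/2$. They are strongly continuous at $t=0$, by weak continuity and the energy bound.

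Continue each of them to the intervals $[j,j+1]$, $j\ge1$, by the same construction, allowing $e$ to grow by at most $2^{-j-1}\omega(1)$ on the $j$-th interval. The resulting solutions satisfy \eqref{en}.

b) For zero data take the zero solution. Otherwise let $\omega_0(t)$ be the infimum of $\int_0^t\|\sigma\|^2ds$ over all weak solutions with the given data and $e\le e(0)+1$. This function is nondecreasing. We claim that it is positive for $t>0$.

If not, there are such solutions with $\sigma_k\to0$ in $L_2(0,t;L_2)$. By \eqref{w1} we may assume that $u_k\to u$ in $C_w([0,t];V)$. Passing to the limit in \eqref{w2} gives $\sigma_0+2\mu\int_0^s\E(u)\,ds'=0$ for all $s\le t$. Hence $\sigma_0=0$ and $\E(a)=0$, so $a=0$, a contradiction. Now apply a) with $\omega=\min\{1,(1-\vartheta)\omega_0/\eta\}$.

c) We adapt the familiar device of restarting a wild solution at a positive time, cf.\ \cite{DS}. Fix data $(a,\sigma_0)$ and $\delta>0$. For weak solutions with these data and $e\le e(0)+3\delta$, the weak continuity at $t=0$ is uniform, by \eqref{w1} and \eqref{w2}. Hence there is $t_1\in(0,1)$ such that, for all of them,
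\begin{equation}\label{near}
\|u(t)-a\|_V^2+\frac1{2\mu}\|\sigma(t)-\sigma_0\|^2\le4\delta,\qquad t\le t_1.
\end{equation}

Take a subsolution with $e\le e(0)$ and $C_*\|R\|_{L_1}<\delta$. Its function $e$ is lower semicontinuous. So $e$ has a point of continuity $t_0\in(0,t_1)$ with $e(t_0)>e(0)-\delta$. Choose a continuous function $\varpi:[t_0,1]\to[0,2\delta]$ with $\varpi(t_0)=0$ and $\varpi(t)>e(t)-e(t_0)$ for $t>t_0$. Apply Proposition \ref{ci} with a function $\rho\le3\delta$ equal to $3\delta-\varpi$ on $[t_0,1]$.

The resulting weak solution satisfies $\tilde e(t)<\tilde e(t_0)$ for $t_0<t\le1$. From any time $t_2\in(t_0,1)$, assertion a) with the constant $\omega=\tilde e(t_0)-\tilde e(t_2)$ gives a continuum of global continuations, which branch at once. All of them, regarded as starting at $t_0$, satisfy the exact energy inequality. Since $t_2$ may be arbitrarily close to $t_0$, the state at time $t_0$ is a datum of the required kind. By \eqref{near} such data are dense.

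d) The first statement is proved in the appendix. For the last one, take solutions from a) with $\omega\equiv1/m$. They are bounded and weakly equicontinuous, so a subsequence converges in $C_w([0,T];V\times L_2)$ for every $T$. The left-hand side of \eqref{ds} is lower semicontinuous under this convergence, and the right-hand side is continuous.
\end{proof}

\begin{remark}
The positivity of $\omega$ cannot be dropped from a) as stated. By d), a weak solution with $e\le e(0)$ coincides with the strong solution as long as the latter exists. For the same reason, c) cannot hold for all data. The solutions in a) and b) are not claimed to be dissipative.
\end{remark}

\begin{remark}\label{open}
It remains open whether \emph{every} datum admits at least one weak solution with $e(t)\le e(0)$ for all $t$. We obtain this for a dense set of data. For all data we obtain it up to an arbitrarily small $\omega$ or, when $\eta>0$, up to an arbitrarily small fraction of the dissipation. The difficulty lies only at the initial moment: once $e$ has dropped below $e(0)$, assertion a) provides a global continuation which satisfies the exact inequality. For the Euler equations this difficulty is overcome in \cite{DW} by means of the convexity of the set of subsolutions, which is not available here.
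\end{remark}

\section{Appendix. From weak solutions to dissipative ones}

We prove the first statement of Theorem \ref{main} d). This is the relative energy computation of \cite{L,V}, arranged so that no derivative of $\nabla u$ or $\sigma$ occurs.

For $y=(u,\sigma)$ and $Y=(\zeta,\theta)$ put $\langle y,Y\rangle=2\mu(u,\zeta)_V+(\sigma,\theta)$ and
\begin{align*}
\mathfrak b(y,y;Y)&=2\mu\,b(u;\zeta)-(\sigma,u\cdot\nabla\theta)+([\sigma,W(u)],\theta),\\
\mathfrak l(y;Y)&=2\mu(\sigma,\nabla\zeta)-2\mu(\nabla u,\theta)+(\sigma,\theta)/\lambda.
\end{align*}
Extend $\mathfrak b$ to a trilinear form which is symmetric in its first two arguments. The Sobolev inequalities give
\begin{equation}\label{bb}
|\mathfrak b(y,y;Y)|\le\tfrac12\Gamma\langle y,y\rangle.
\end{equation}
For time-dependent test functions, \eqref{w1} and \eqref{w2} become
$$\frac d{dt}\langle y,Y\rangle=\langle y,\partial_tY\rangle-\mathfrak b(y,y;Y)-\mathfrak l(y;Y).$$

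On $V_3\times H^2$ we have $\mathfrak b(Y,Y;Y)=0$, and hence $\mathfrak b(Y,Y;y)=-2\mathfrak b(Y,y;Y)$. Integration by parts then gives
$$2\mu(E_1,u)+(E_2,\sigma)=-\langle\partial_tY,y\rangle+2\mathfrak b(Y,y;Y)-\mathfrak l(Y;y).$$
This holds first for smooth compactly supported $y$, and then for all $y\in V\times L_2$, since both sides are continuous there. Using also $\mathfrak l(y;Y)+\mathfrak l(Y;y)=2(\sigma,\theta)/\lambda$, we obtain
$$\frac d{dt}\Big(\frac12\langle Y,Y\rangle-\langle y,Y\rangle\Big)=G+\mathfrak b(y-Y,y-Y;Y)+\frac{2(\sigma,\theta)-\|\theta\|^2}\lambda.$$

Integrate this identity and add $\mu$ times inequality \eqref{en}. Put $\mathcal Q=\langle y-Y,y-Y\rangle$ and fix $T>0$. By \eqref{bb}, for $t\le T$,
$$\mathcal Q(t)+\frac2\lambda\int_0^t\|\sigma-\theta\|^2ds\le\mathcal Q(0)+2\mu\omega(T)+\int_0^t(\Gamma\mathcal Q+2G)\,ds.$$
Denote the right-hand side by $\mathcal S(t)$. Then $\mathcal Q\le\mathcal S$ and $\dot{\mathcal S}\le\Gamma\mathcal S+2G$. Integrating the last inequality up to $t=T$ gives \eqref{ds} with the additional term $2\mu\omega(T)$. \qed

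\end{document}
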